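\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Many Unrecognizable Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Gromov asked whether the number of triangulated $d$-spheres with
  $m$~facets grows only exponentially in~$m$. We prove that for
  $d\ge5$ the growth constant is either infinite or an uncomputable
  real number. If it is finite, then its first $k$ digits solve the
  halting problem for all programs of length up to a constant
  times~$k$, and every algorithm that certifies spheres misses almost
  all of them, for almost all~$m$. Moreover, unless the trivial upper
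  bound $2^{O(m\log m)}$ is sharp, the spheres cannot be counted
  algorithmically even up to a factor of $2^{m^{1-\varepsilon}}$. For
  every $d\ge3$ we also show, unconditionally, that only an
  exponentially small fraction of the $d$-spheres with at most
  $m$~facets are polytopal, shellable or constructible.
\end{abstract}

\section{Introduction}

In 2000, Gromov~\cite{Gromov} drew attention to the gap between the
elementary bounds
\[
   2^{\Omega(m)}\ \le\ t(d,m)\ \le\ 2^{O(m\log m)}
   \qquad\text{for fixed } d\ge3
\]
on the number $t(d,m)$ of combinatorial types of simplicial PL
$d$-spheres with at most $m$~facets.\footnote{Logarithms are to
base~$2$. The constants in the notation $O$, $\Omega$, $\Theta$ may
depend on~$d$.} The limit
\[
   \gamma_d\ =\ \lim_{m\to\infty} t(d,m)^{1/m}\ \in\ (1,\infty]
\]
exists (Proposition~\ref{prop:limit}), and the question is whether it
is finite. In discrete quantum gravity~\cite{DJ} one also wants its
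value, which locates the critical coupling of the model. Tutte's
enumeration of planar triangulations~\cite{Tutte} gives
$\gamma_2=\sqrt{256/27}$.

We show that no answer of this kind is possible in high dimensions.
Call a family~$\D$ of spheres \emph{decidable} if it is closed under
isomorphism and some algorithm decides whether a given simplicial
complex belongs to it. Examples are the polytopal spheres, the
shellable spheres, and, for any computable function~$f$, the spheres
that can be reduced to the boundary of a simplex by $f(m)$ bistellar
flips, where $m$ is their number of facets.

\begin{theorem}\label{thm:main}
  Let $d\ge5$.
  \begin{enumerate}
  \item[\rm(a)] The constant $\gamma_d$ is infinite or uncomputable.
    If it is finite, then the string of its first $k$ binary digits
    has Kolmogorov complexity~$\Omega(k)$.
  \item[\rm(b)] If $\gamma_d$ is finite, then there is a set $R$ of
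    integers of density one with the following property. Every
    decidable family of $d$-spheres has at most
    $2^{-\sqrt m}\,t(d,m)$ combinatorial types with at most
    $m$~facets, for all large $m\in R$.
  \item[\rm(c)] If there are $\alpha<1$ and a computable integer
    function~$a$ with
    \[
       t(d,m)\ \le\ a(m)\ \le\ 2^{m^\alpha}\,t(d,m)
       \qquad\text{for all } m,
    \]
    then $\log t(d,m)=\Theta(m\log m)$.
  \end{enumerate}
\end{theorem}

In particular, a finite $\gamma_d$ is transcendental. A Monte Carlo
simulation that starts at the simplex and performs flips within a
computable bound on the size then has access to a vanishing fraction
of the spheres, for almost all~$m$. The same method gives an
unconditional statement that starts in dimension three.

\begin{theorem}\label{thm:shellable}
  For every $d\ge3$, at most $2^{-\Omega(m)}\,t(d,m)$ combinatorial
  types of $d$-spheres with at most $m$~facets are constructible. The
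  same bound therefore holds for shellable and for polytopal spheres.
\end{theorem}

The idea of both proofs is that every sphere, however hard it is to
recognize, contributes a definite amount to~$\gamma_d$. Forbidding a
sphere with $h$~facets as a connected summand lowers a finite growth
constant by at least~$2^{-O(h)}$. Whoever knows $O(h)$ digits
of~$\gamma_d$ can therefore list spheres until the list is too long to
avoid any summand with $h$~facets. This recognizes the spheres with
$h$~facets, and these encode the halting problem for programs of
length proportional to~$h$.

We do not decide whether $\gamma_d$ is finite. Also,
Theorem~\ref{thm:shellable} concerns the count by facets only. It does
not settle Kalai's conjecture~\cite{Kalai} that shellable spheres are
rare among those with a given number of vertices.

\section{Background}

When spheres are counted by vertices, the polytopal ones are
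outnumbered by orders of magnitude. Goodman and Pollack~\cite{GP}
bounded the number of simplicial polytopes on $n$~vertices by
$2^{O(n\log n)}$. Much larger families of spheres were built by
Kalai~\cite{Kalai} for $d\ge4$ and by Pfeifle and Ziegler~\cite{PZ}
for $d=3$, and Nevo, Santos and Wilson~\cite{NSW} raised the bound in
odd dimensions to $2^{\Omega(n^{(d+1)/2})}$. Pfeifle and Ziegler point
to the count by facets as the dual problem.

There, no such difference in magnitude is known. Durhuus and
Jonsson~\cite{DJ} and Benedetti and Ziegler~\cite{BZ} proved
exponential bounds for locally constructible spheres. In particular,
at most $2^{d^2m}$ types of $d$-spheres with $m$~facets are
constructible~\cite{BZ}. Adiprasito and Benedetti~\cite{AB} proved an
exponential bound for geometric triangulations, and Benedetti and
Menara~\cite{BM} found exponentially many spheres that are
constructible but not shellable. Adiprasito, Lackenby, Souto and
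Yashfe~\cite{ALSY} reduced the corresponding question for homology
spheres to dimension three. Recent work on $3$-spheres includes
\cite{AS} and~\cite{DP}.

The link with logic is S.~P.~Novikov's theorem that the $d$-sphere
cannot be recognized for $d\ge5$; see~\cite{CL}. Nabutovsky and
Ben-Av~\cite{NB} observed that the exact number of triangulations of
an unrecognizable manifold is not computable. Nabutovsky~\cite{Nab}
showed that in dimension at least five there are exponentially many
triangulations whose mutual flip distances exceed any computable
bound. These results leave room for the hard triangulations to be a
negligible minority that has no effect on the growth rate.
Theorem~\ref{thm:main} excludes this whenever the growth is
exponential.

Our proof joins three known ideas. The first is the pattern argument
of Kesten~\cite{Kesten}, which Bender, Gao and Richmond~\cite{BGR}
used for maps on surfaces. The second is Novikov's construction. The
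third is the way in which Chaitin~\cite{Chaitin} extracts the halting
problem from the digits of the halting probability.

\section{Definitions and notation}

Fix $d\ge3$, write $t(m)=t(d,m)$ and $\gamma=\gamma_d$, and put
\[
   \kappa=(d+1)!,\qquad D=d(d+2).
\]
A \emph{triangulated manifold} is a connected closed combinatorial
$d$-manifold. It is a \emph{sphere} if it is PL homeomorphic to the
boundary of the $(d+1)$-simplex. By Pachner's theorem~\cite{Pachner},
the spheres are exactly the complexes that arise from this boundary by
bistellar flips, so an algorithm can enumerate them. We write $|K|$
for the number of facets of a pure complex~$K$, and call $K$
\emph{strongly connected} if its facet--ridge graph is connected.

Deleting pairwise disjoint facets from a triangulated manifold, while
keeping their proper faces, leaves a pure and strongly connected
complex. Indeed, a path that crosses a deleted facet through two of
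its ridges can be rerouted around their intersection. A \emph{patch}
of~$H$ is the result of deleting one facet from~$H$. To \emph{insert}
it into a facet~$F$ of~$S$ means to delete~$F$ and to identify the two
simplex boundaries. This connected sum is a sphere if $S$ and~$H$ are.

A \emph{copy} of a pure, strongly connected $d$-complex~$K$ in a
triangulated manifold~$S$ is an injective simplicial map $K\to S$.
Each ridge of~$S$ lies in just two facets, so a copy is determined by
its restriction to any one facet of~$K$. Hence
\begin{enumerate}
\item[(R1)] there are at most $\kappa|S|$ copies of~$K$ in~$S$, and in
  particular at most $\kappa|S|$ automorphisms of~$S$;
\item[(R2)] each facet of~$S$ lies in the image of at most $\kappa|K|$
  copies of~$K$.
\end{enumerate}

A \emph{program} is a binary string~$p$, of length~$|p|$, that is
given as input to a fixed optimal universal Turing machine. The
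\emph{Kolmogorov complexity} of a string is the length of a shortest
program that outputs it. Applying a fixed algorithm to a string raises
its complexity by at most a constant~\cite{LV}.

\section{The ingredients for the proof}

\subsection{The growth constant}

\begin{proposition}\label{prop:limit}
  The limit $\gamma$ exists in $(1,\infty]$, and
  $\gamma=\sup_m t(m)^{1/(m+D)}$.
\end{proposition}

\begin{proof}
For $r\ge1$ let $B$ be the boundary of the stacked $(d+1)$-ball with
the facets $\{i,i+1,\dots,i+d+1\}$ for $1\le i\le(r-1)(d+2)+1$. The
sphere~$B$ has $d+2+(r-1)D\le rD$ facets. Among them are the $r$
pairwise disjoint facets
\[
   F_s=\{i,i+2,i+3,\dots,i+d+1\},\qquad i=(s-1)(d+2)+1,\quad 1\le s\le r.
\]
Let $K$ be the strongly connected complex that remains when these are
deleted.

Given types of spheres $S_1,\dots,S_r$ with at most $m$~facets each,
insert a patch of~$S_s$ into~$F_s$ for every~$s$. The resulting sphere
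has at most $r(m+D)$ facets and comes with a copy of~$K$. This copy
determines the sequence $S_1,\dots,S_r$: the facets outside it form
$r$ strongly connected components, and the one that
contains~$\partial F_s$ is the patch of~$S_s$. By~(R1),
\[
   t(m)^r\ \le\ \kappa\,r(m+D)\;t\big(r(m+D)\big).
\]
Let $r\to\infty$. Since $t$ is nondecreasing, we get
$\liminf_M t(M)^{1/M}\ge t(m)^{1/(m+D)}$ for every~$m$. The supremum of
the right-hand side is at least $\limsup_m t(m)^{1/m}$, and it
exceeds~$1$ because there are two non-isomorphic spheres.
\end{proof}

\subsection{Spheres that avoid a patch}

For a patch~$P$, let $u_P(m)$ be the number of types of spheres with
\emph{exactly} $m$~facets that contain no copy of~$P$. The point of
the next bound is that it depends only on the size of~$P$.

\begin{proposition}\label{prop:pattern}
  Let $P$ be a patch of a sphere with at most $h$~facets. Then for
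  $0\le j\le m$,
  \[
     u_P(m)\ \le\ \kappa m\,\Big(\frac{3\kappa h^2j}{m}\Big)^{j}\,t(m+jh).
  \]
\end{proposition}

\begin{proof}
The case $j=0$ is trivial, with $0^0=1$. Otherwise fix one
representative~$S$ of each type counted by~$u_P(m)$. For each set~$J$
of $j$~facets of~$S$, insert $P$ into all members of~$J$. This gives a
sphere~$S_J$ with at most $m+jh$ facets. The number of pairs $(S,J)$
is at least $u_P(m)(m/j)^j$. We bound the number of pairs that give
the same combinatorial type.

A copy of~$P$ in~$S_J$ that used only old facets would be a copy
in~$S$. So every copy uses one of the at most $jh$ new facets, and
by~(R2) there are at most $\kappa h^2j$ copies of~$P$ in~$S_J$. This
leaves at most
\[
   \binom{\kappa h^2j}{j}\ \le\ (3\kappa h^2)^j
\]
possibilities for the set of inserted copies. Replacing each inserted
copy by a simplex recovers $(S,J)$ up to isomorphism. That
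determines~$S$, and by~(R1) it leaves at most $\kappa m$ choices
for~$J$. Thus
$u_P(m)(m/j)^j\le\kappa m\,(3\kappa h^2)^j\,t(m+jh)$.
\end{proof}

We record two consequences for such a patch~$P$. First, suppose that
$\gamma<\infty$. Fix an integer $\Gamma\ge\gamma$ and put
\[
   \beta\ =\ \beta(h)\ =\ \frac1{6\kappa h^2\,\Gamma^h}.
\]
Take $j=\lfloor\beta m\rfloor$ and use
$t(m+jh)\le\gamma^{m+D}\Gamma^{jh}$ from Proposition~\ref{prop:limit}.
This gives
\begin{equation}\label{eq:gap}
   u_P(m)\ \le\ \kappa m\,\gamma^{m+D}\,2^{-\lfloor\beta m\rfloor}
   \qquad\text{for all } m\ge1.
\end{equation}
Second, without any assumption on~$\gamma$, summation gives
\begin{equation}\label{eq:sum}
   \sum_{i\le m}u_P(i)\ \le\ t(m_0)+
   \kappa m^2\Big(\frac{3\kappa h^2j}{m_0}\Big)^{j}\,t(m+jh)
   \qquad\text{for } 1\le j\le m_0\le m.
\end{equation}

In the other direction, a patch that does occur in a sphere reveals
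something about the manifold it came from.

\begin{proposition}\label{prop:summand}
  If a patch of a triangulated manifold~$H$ has a copy in a
  sphere~$S$, then $H$ is simply connected.
\end{proposition}

\begin{proof}
Let $A$ be the image of the copy, and let $A'$ be generated by the
other facets of~$S$. The link in~$A$ of a face outside~$\partial A$ is
a sphere of full dimension, so it is the whole link in~$S$. Hence
$A\cap A'=\partial A$. This is the boundary of a $d$-simplex, which is
simply connected. By van Kampen's theorem,
$1=\pi_1(S)=\pi_1(A)*\pi_1(A')$ and $\pi_1(H)=\pi_1(A)$.
\end{proof}

\subsection{Programs as manifolds}

We need Novikov's construction with a linear bound on the size.
Economical constructions of this kind already underlie~\cite{Nab}; we
give a proof of the version that we use. It rests on two classical
results.

\begin{theorem}\label{thm:boone}
  \textup{(P.~S.~Novikov, Boone; see \cite[Chapter~12]{Rotman})} There
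  are a finitely presented group~$G$ and an algorithm that assigns to
  each program~$p$ a word~$w_p$ of length $O(|p|+1)$ in the generators
  of~$G$, such that $w_p=1$ in~$G$ if and only if $p$ halts.
  \hfill$\Box$
\end{theorem}

The length bound is visible in Boone's lemma, where $w_p$ is a
commutator that contains the initial configuration of the machine four
times.

\begin{theorem}\label{thm:kervaire}
  \textup{(Kervaire~\cite{Kervaire})} Let $d\ge5$. Let $\Lambda$ be a
  finitely presented group with $H_1(\Lambda)=\Z$ and $H_2(\Lambda)=0$
  that is the normal closure of one element. Then $\Lambda$ is the
  fundamental group of the complement of a smooth knot
  $S^{d-2}\subset S^d$.\hfill$\Box$
\end{theorem}

\begin{proposition}\label{prop:novikov}
  Let $d\ge5$. There are an integer~$C$ and an algorithm that assigns
  to each program~$p$ a triangulated manifold~$H_p$ with at most
  $C(|p|+1)$ facets. If $p$ halts, then $H_p$ is a sphere. Otherwise
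  $H_p$ is not simply connected.
\end{proposition}

\begin{proof}
\emph{A perfect group.} We adapt the Adian--Rabin construction in the
form given by Miller~\cite{Miller}. Let $x_1,\dots,x_\nu$ be the
generators of~$G$. The group $Q=\mathrm{SL}_3(\Z)$ is finitely
presented and perfect, and it is the normal closure of an elementary
matrix~$E$, which has infinite order. Let $\Pi$ be the quotient of
$G*F(a,b,c)*Q$, where $F$ denotes a free group, by the relations
\begin{gather*}
   b=E,\qquad a^{-1}ba=c^{-1}b^{-1}cbc,\qquad
   a^{-2}b^{-1}aba^2=c^{-2}b^{-1}cbc^2,\\
   a^{-3-i}\,x_ib\,a^{3+i}=c^{-3-i}\,b\,c^{3+i}\qquad(1\le i\le\nu).
\end{gather*}
In any quotient of~$\Pi$ with $b=1$, these relations kill $Q$, $c$,
$a$ and all~$x_i$. Since $Q$ is perfect, it follows that $\Pi$ is
perfect. For a word~$w$ in the~$x_i$ put
\[
   \rho(w)\ =\ a^{-3}[w,b]\,a^3\cdot c^{-3}b^{-1}c^3 .
\]
We claim that $\Pi/\ncl{\rho(w)}$ is trivial if and only if $w=1$
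in~$G$. If $w=1$, then the relation $\rho(w)=1$ gives $b=1$. If
$w\ne1$, then the elements
\[
   b,\quad a^{-1}ba,\quad a^{-2}b^{-1}aba^2,\quad a^{-3}[w,b]a^3,\quad
   a^{-3-i}x_ib\,a^{3+i}\quad(1\le i\le\nu)
\]
freely generate a subgroup of $G*F(a,b)=(G*F(b))*F(a)$. Indeed, each
nonzero power of one of them has the form $a^{-l}za^l$, where the
reduced word~$z$ begins and ends with a nontrivial element
of~$G*F(b)$, and different members of the list have different~$l$. In
the same way,
\[
   b,\quad c^{-1}b^{-1}cbc,\quad c^{-2}b^{-1}cbc^2,\quad c^{-3}bc^3,\quad
   c^{-3-i}b\,c^{3+i}\quad(1\le i\le\nu)
\]
freely generate a subgroup of~$F(b,c)$. The group $\Pi/\ncl{\rho(w)}$
arises by amalgamating $G*F(a,b)$ and $F(b,c)$ along these subgroups,
and then amalgamating with~$Q$ along the infinite cyclic group
$\langle b\rangle=\langle E\rangle$. So it is not trivial.

\smallskip
\emph{A knot group.} Let $\tilde\Pi$ be the universal central
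extension of~$\Pi$. It is finitely presented and has
$H_1(\tilde\Pi)=H_2(\tilde\Pi)=0$. Put
$\Lambda=\tilde\Pi\times\langle s\rangle$ with
$\langle s\rangle\cong\Z$. By the K\"unneth formula,
$H_1(\Lambda)=\Z$ and $H_2(\Lambda)=0$. Fix lifts of the generators
of~$\Pi$, let $\tilde\rho(w)$ be the word~$\rho(w)$ in these lifts, and
put $\lambda(w)=\tilde\rho(w)\,s$. This element always
generates~$H_1(\Lambda)$.

The group $\Lambda/\ncl{\lambda(w)}$ maps onto $\Pi/\ncl{\rho(w)}$, so
it is nontrivial if $w\ne1$. It is also a quotient of~$\tilde\Pi$ in
which $\tilde\rho(w)=s^{-1}$ is central. If $w=1$, then $\tilde\Pi$ is
generated by its center and the conjugates of~$\tilde\rho(w)$. The
quotient is then both abelian and perfect, hence trivial. In
particular, Theorem~\ref{thm:kervaire} applies to~$\Lambda$.

\smallskip
\emph{The manifolds.} Take a knot with group~$\Lambda$, and glue
$B^{d-1}\times S^1$ to its exterior along $S^{d-2}\times S^1$. The
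exterior has the homology of a circle, and the gluing attaches cells
of dimensions $d-1$ and~$d$. We obtain a closed orientable PL
manifold~$X$ with $\pi_1(X)=\Lambda$ and $H_i(X)=0$ for
$2\le i\le d-2$.

Let $Y$ arise from~$X$ by surgery, with any framing, on a loop that
represents~$\lambda(w_p)$. Then
$\pi_1(Y)=\Lambda/\ncl{\lambda(w_p)}$, which is trivial exactly if $p$
halts. Removing a neighborhood of the loop does not change the
homology in degrees up to $d-3$. The surgery then attaches a $2$-cell
along a generator of $H_1=\Z$, and a $d$-cell. So $H_i(Y)=0$ for
$1\le i\le d-3$. As $d-3\ge\lfloor d/2\rfloor$, Poincar\'e duality
shows that $Y$ is a homology sphere. If $p$ halts, then $Y$ is a
homotopy sphere of dimension at least five, and hence a PL sphere by
the generalized Poincar\'e theorem~\cite{Smale}.

\smallskip
\emph{The triangulations.} It remains to triangulate one such~$Y$
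with $O(|p|+1)$ facets. Fix generators $g_1,\dots,g_\mu$ of~$\Lambda$
that include $s$ and the chosen lifts. Embed in~$X$ a wedge of circles
that represent them, with one further circle~$y$ that is
null-homotopic in~$X$. A regular neighborhood~$V$ of the wedge is a
ball with $\mu+1$ orientable $1$-handles. Let $W$ be the closure of
$X\setminus V$, and let $V'$ arise from~$V$ by surgery on~$y$, so that
$\partial V'=\partial V$.

For each letter $g=g_i^{\pm1}$, sliding one foot of the handle~$y$
over the handle~$g_i$ gives a PL homeomorphism $\psi_g\colon V\to V$.
On the free group $\pi_1(V)$ it sends $y$ to~$yg$ and fixes
$g_1,\dots,g_\mu$. Write $\lambda(w_p)=z_\ell\cdots z_1$ as a product
of $\ell=O(|p|+1)$ letters. Then
$\phi=\psi_{z_\ell}\circ\dots\circ\psi_{z_1}$ sends $y$ to
$y\,z_\ell\cdots z_1$. Gluing $V'$ to~$W$ by $\phi|_{\partial V}$
therefore gives the result of a surgery on the loop~$\phi(y)$, which
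represents $\lambda(w_p)$ in~$X$.

Now fix, once and for all, a PL triangulation~$T$ of~$\partial V$ and
extensions of it to $V'$ and to~$W$. For each letter~$g$ fix a
triangulation~$Z_g$ of $\partial V\times[0,1]$ that restricts to~$T$ at
the bottom and to~$\psi_g^{-1}(T)$ at the top, and identify its top
with~$T$ by~$\psi_g$. After adding collars, we may assume that in each
of these finitely many pieces every boundary copy of~$T$ is an induced
subcomplex. Then the stack
\[
   H_p\ =\ V'\cup Z_{z_1}\cup\dots\cup Z_{z_\ell}\cup W
\]
is a simplicial complex that triangulates~$Y$. It has $O(\ell+1)$
facets and is computable from~$p$.
\end{proof}

\section{Many unrecognizable spheres}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P_p$ be the patch obtained by deleting the first facet of~$H_p$.
By Propositions \ref{prop:summand} and~\ref{prop:novikov}, if $p$ does
not halt, then no sphere contains a copy of~$P_p$. If $p$ halts and
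$|p|\le n$, then \eqref{eq:gap} and~\eqref{eq:sum} apply to~$P_p$ with
\[
   h\ =\ C(n+1).
\]

\smallskip
(a) \emph{The digits of $\gamma$.} Suppose that $\gamma<\infty$.
Assume that we are given $n\ge1$ and a rational number~$q$ with
$\gamma\le q\le\gamma+\beta/2$, where $\beta=\beta(h)$. Enumerate
spheres until, for some~$m$, the list contains more than
\[
   \kappa m\,q^{m+D}\,2^{-\lfloor\beta m\rfloor}
\]
pairwise non-isomorphic spheres with exactly $m$~facets. This must
happen, since otherwise $\gamma\le\max\{1,q2^{-\beta}\}$, whereas
$\gamma>1$ and $q\le\gamma(1+\beta/2)<\gamma2^\beta$.
By~\eqref{eq:gap}, a program~$p$ with $|p|\le n$ halts if and only if
$P_p$ has a copy in one of the finitely many listed spheres. We can
check this, and so we solve the halting problem for all programs of
length at most~$n$.

A suitable~$q$ can be read off from $\lceil\log(2/\beta)\rceil=O(n)$
binary digits of~$\gamma$ after the point. Hence there is a rational
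$\varepsilon>0$ such that, for large~$k$, a fixed algorithm finds all
halting programs of length at most~$\varepsilon k$ from the first $k$
digits. It can then run these programs and print the first string that
none of them outputs. This string has complexity greater
than~$\varepsilon k$, so the $k$ digits have complexity at least
$\varepsilon k-O(1)$. The first $k$ digits of a computable number have
complexity $O(\log k)$, so $\gamma$ is not computable.

\smallskip
(b) \emph{Decidable families.} Again let $\gamma<\infty$. Call a
sphere \emph{$n$-rich} if it contains a copy of~$P_p$ for every
halting program with $|p|\le n$. For each large power of two~$M$ put
\[
   n=\lfloor\sqrt{\log M}\rfloor,\qquad h=C(n+1),\qquad
   j=\lceil\sqrt M\,\rceil,\qquad m_0=\lceil M^{0.9}\rceil,
\]
and let $R\cap[M,2M)$ consist of those~$m$ for which
$t(m+jh)\le M^{j/4}\,t(m)$. The terms of the sum
\[
   \sum_{m=M}^{2M-1}\log\frac{t(m+jh)}{t(m)}
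   \ \le\ jh\,\log t(3M)\ =\ O(jhM)
\]
are nonnegative. So only $O(hM/\log M)=o(M)$ of them exceed
$\frac j4\log M$, and $R$ has density one.

Let $m\in R\cap[M,2M)$. There are fewer than $2^{n+1}$ programs of
length at most~$n$. By~\eqref{eq:sum}, the number of types with at
most $m$~facets that are not $n$-rich is at most
\[
   2^{n+1}\Big(\gamma^{m_0+D}+
   4\kappa M^2\Big(\frac{3\kappa h^2j\,M^{1/4}}{m_0}\Big)^{j}t(m)\Big).
\]
The fraction is $M^{-0.15+o(1)}$, and $t(m)=\gamma^{m-o(m)}$. For
large~$M$ the whole expression is therefore less than
$2^{-\sqrt m}\,t(m)$.

Since $m<2^{(n+1)^2+1}$, it suffices to show that for large~$n$ a
decidable family~$\D$ contains no $n$-rich sphere with at most
$2^{(n+1)^2+1}$ facets. Given~$n$, we can list all types in~$\D$ up to
this size, and find the programs~$p$ with $|p|\le n$ for which $P_p$
has a copy in one of them. All these programs halt. Let $x(n)$ be the
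first string that none of them outputs. It is computable from~$n$, so
its complexity is $O(\log n)$. But if one of the listed spheres is
$n$-rich, then the complexity of~$x(n)$ exceeds~$n$. This is
impossible for large~$n$.

\smallskip
(c) \emph{Approximate counting.} We may take $\alpha\in(0,1)$
rational. Put $\theta=(1-\alpha)/2$, and for each~$m$ let
$j=\lceil m^\alpha\rceil$ and $m_0=\lceil m^{\alpha+\theta}\rceil$.
The function
\[
   A(h,m)\ =\ a(m_0)+\kappa m^2\Big(\frac{3\kappa h^2j}{m_0}\Big)^{j}a(m+jh)
\]
is computable, and it is at least the right-hand side
of~\eqref{eq:sum}. Given a program~$p$, put $h=C(|p|+1)$ and enumerate
spheres until, for some~$m$, the list has more than $A(h,m)$ types
with at most $m$~facets. If this happens, then $p$ halts if and only
if $P_p$ has a copy in a listed sphere.

The halting problem is undecidable, so for some~$h$ this search never
ends. For this~$h$ we have $t(m)\le A(h,m)$ for all~$m$. A sphere with
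$m$~facets has at most $m$~vertices, so $t(m)\le2^{O(m\log m)}$. Thus
$a(m_0)=2^{o(m)}$, which is less than $t(m)/2$ for large~$m$ because
$\gamma>1$. Also $a(m+jh)\le4^j\,t(m+jh)$ for large~$m$, and
$j/m_0=O(m^{-\theta})$. It follows that
\[
   t(m+jh)\ \ge\ m^{\theta j/2}\,t(m)\qquad\text{for all large } m.
\]
For large~$M$, iterate this inequality from $m=\lceil M/2\rceil$ as
long as the argument stays at most~$M$. Each step has length
$jh=o(M)$, so
\[
   \log t(M)\ \ge\ \frac{\theta}{2h}\Big(\frac M2-o(M)\Big)\log\frac M2
   \ =\ \Omega(M\log M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shellable}]
If $\gamma=\infty$, the claim follows from the bound $2^{d^2m}$ for
constructible spheres~\cite{BZ}. If $\gamma<\infty$, then
$t(m)=\gamma^{m-o(m)}$, and by~\eqref{eq:gap} it is enough to find a
patch of a sphere that has no copy in any constructible sphere.

There are $3$-spheres~$L$ in which a cycle of three edges forms a
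nontrivial knot, and Hachimori and Ziegler~\cite{HZ} proved that no
such sphere is constructible. After stellar subdivisions inside one
facet, $L$ has a facet disjoint from the knot. For $d=3$ we delete
this facet. A copy of the resulting ball in a sphere~$S$ extends to a
PL homeomorphism $L\to S$, so $S$ contains a knotted triangle as well.

For $d\ge4$ take the join of~$L$ with the boundary of a
$(d-3)$-simplex, and let $\sigma\ne\sigma'$ be two facets of that
boundary. Delete a facet of the join that contains~$\sigma'$. The link
of~$\sigma$ in this patch is~$L$. So every sphere that contains a copy
of the patch has $L$ as a link. It is not constructible, because links
in constructible complexes are constructible~\cite{Bjorner}.
\end{proof}

\begin{remark}
  By Proposition~\ref{prop:limit}, enumerating spheres gives lower
  bounds that converge to~$\gamma_d$. It is the upper bounds that
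  cannot converge. If $d\ge5$ and $\gamma_d<\infty$, then for every
  sound and recursively axiomatized theory there is an $\varepsilon>0$
  such that the theory proves no bound $\gamma_d\le q$ with a rational
  $q<\gamma_d+\varepsilon$. Otherwise a search through all proofs
  would compute~$\gamma_d$.
\end{remark}

\begin{remark}
  Theorem~\ref{thm:main} also holds for $d=4$ if spheres are replaced
  by simply connected triangulated $4$-manifolds. This class can be
  enumerated and is closed under connected sums, so Propositions
  \ref{prop:limit}--\ref{prop:summand} carry over. In
  Proposition~\ref{prop:novikov} one takes for~$X$ any closed
  orientable PL $4$-manifold with fundamental group~$\Pi$, and
  performs the surgery on~$\rho(w_p)$. For the $4$-sphere itself we do
  not know whether the theorem holds.
\end{remark}

\end{document}
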